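\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Bif}{\mathcal{B}}
\newcommand{\Cut}{\mathcal{S}}
\newcommand{\Ek}{\mathcal{E}}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\lk}{\underline{\kappa}}
\newcommand{\uk}{\overline{\kappa}}

\begin{document}
\begin{center}
{\Large\textbf{The Pointwise Structure of the Dimension of\\[1ex] Dyadically Badly Approximable Numbers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\phi(c)$ be the Hausdorff dimension of $\{x:\|2^nx\|\geq c,\ n\geq0\}$. This function is known to be a devil's staircase whose local H\"older exponent equals its value. We find the optimal bounds for its behaviour at a single point. If $0<\phi(c)<1$ and $\phi$ is not constant near $c$, then the oscillation of $\phi$ within distance $h$ of $c$ is between constant multiples of $h^{2\phi(c)}$ and $h^{\phi(c)}$, and the pointwise H\"older exponent is between $\phi(c)$ and $\frac{1+\sqrt5}{3}\phi(c)$. All four bounds are sharp. The constant $\frac{1+\sqrt5}{3}$ is isolated, and it is attained exactly at the parameters with eventually Fibonacci combinatorics. This gives the threshold above which $\phi$ has points of differentiability outside its plateaus. We also compute the whole multifractal spectrum of the upper exponent.
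\end{abstract}

\noindent AMS Mathematics Subject Classification; 11K55, 37E05, 28A80, 68R15

\section{Introduction}

In diophantine approximation a qualitative statement often has a sharp form with an exceptional constant. The model is the theorem of Hurwitz: the best constant for approximation by rationals is $1/\sqrt5$, this value is isolated, and it is needed only for numbers whose continued fraction ends like that of the golden ratio. We shall meet the same pattern in approximation by dyadic rationals.

Let $\mathbb{S}=\mathbb{R}/\mathbb{Z}$, let $\|\cdot\|$ be the distance to the nearest integer, and put
\[
F(c)=\{x\in\mathbb{S}:\|2^nx\|\geq c\textnormal{ for all }n\geq0\},\qquad \phi(c)=\dim_HF(c).
\]
Nilsson \cite{nilsson}, continuing work of Allouche, Cosnard, Labarca and Moreira, showed that $\phi$ is continuous, self-similar and locally constant almost everywhere, and he described its plateaus. It is positive exactly for $c<c_*=1-2\tau$, where $\tau$ is the Thue-Morse constant. Let $\Bif$ be the set of $c\in(0,c_*)$ at which $\phi$ is not locally constant. Nilsson also proved that $\dim_H\Bif\cap[c,1]=\phi(c)$.

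To measure the regularity of $\phi$ at a point $c\in\Bif$, let $\omega(c,h)=\phi(c-h)-\phi(c+h)$ and
\[
\la(c)=\liminf_{h\to0}\frac{\log\omega(c,h)}{\log h},\qquad
\ua(c)=\limsup_{h\to0}\frac{\log\omega(c,h)}{\log h}.
\]
Since $\phi$ is monotone, the pointwise H\"older exponent $\la(c)$ is the supremum of the $\alpha$ with $|\phi(c')-\phi(c)|=O(|c'-c|^\alpha)$ as $c'\to c$.

The closest earlier result is due to Tiozzo \cite{tiozzo}, following Carminati and Tiozzo \cite{ct}; see \cite{br} for other holes. He proved that the \emph{local} H\"older exponent of $\phi$ at $c\in\Bif$ is $\phi(c)$. That exponent compares all pairs of points near $c$. The result gives $\la(c)\geq\phi(c)$, but no upper bound on $\la(c)$ or $\ua(c)$ at a general point. Kewarth \cite{kewarth} has recently shown that the core entropy of quadratic polynomials, as a function of all external angles, has pointwise exponent equal to its value divided by $\log 2$ wherever it is positive. The function $\phi$ corresponds to the real angles only, and for it the analogous statement turns out to be false.

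We prove that for every $c\in\Bif$
\[
\phi(c)\leq\la(c)\leq\frac{1+\sqrt5}{3}\,\phi(c),\qquad \ua(c)\leq2\phi(c),
\]
and that the constants are best possible (Theorems \ref{thm:osc} and \ref{thm:hurwitz}). The first inequality is an equality outside a set of packing dimension zero. The second is an equality exactly on a countable dense set of Fibonacci points, and at every other point $\la(c)\leq\frac{55}{51}\phi(c)$. Finally we show (Theorem \ref{thm:spectrum}) that for $1\leq\kappa\leq2$ and every open interval $I$ meeting $\Bif$,
\begin{equation}\label{eq:spectrum}
\dim_H\{c\in\Bif\cap I:\ua(c)=\kappa\phi(c)\}
=\frac{1+\kappa-\sqrt{(\kappa-1)(5\kappa-1)}}{2\kappa}\,\sup_I\phi .
\end{equation}
The case $\kappa=1$ contains Nilsson's formula for the dimension of $\Bif$.

\subsection{Symbolic Dynamics}

For $t\in(\frac12,1)$ define
\[
u_1=t,\qquad u_{n+1}=u_n-a_nt^{n+1},
\]
where the \emph{sign} $a_n$ is $1$ if $u_n\geq0$ and $-1$ otherwise. If $T_\lambda(y)=1-\lambda|y|$ is the tent map of slope $\lambda=1/t$, then $|u_n|=t^n|T_\lambda^n(0)|\leq t^n$. We use the following notation.

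\begin{itemize}
\item The parameter $t$ is \emph{periodic} if $u_p=0$ for some $p$, and the least such $p$ is its \emph{period}. Then the sequence $|u_n|/t^n$ has period $p$.
\item A \emph{cylinder of order $n$} is a component of what remains of $(\frac12,1)$ when the finitely many parameters of period at most $n$ are removed. On it $a_1,\ldots,a_n$ are constant, and for $k\leq n$ the function $u_k$ agrees with a polynomial $U_k$.
\item For non-periodic $t$ we put $c(t)=\sum_{n\geq1}\frac{1-a_n}{2}\,2^{-n}$.
\item $A_n=\min\{|u_k|:k\leq n,\ a_k=1\}$, $B_n=\min\{|u_k|:k\leq n,\ a_k=-1\}$ and $W_n=A_n+B_n$.
\item We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$.
\end{itemize}

We need two known results on tent maps.

\begin{theorem}[Milnor, Thurston \cite{mt}, Douady \cite{douady}]\label{thm:knead}
If $t$ is not periodic, then $c(t)\in F(c(t))$ and $\phi(c(t))=\log_2(1/t)$.
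\end{theorem}

This is usually stated for the kneading angle $\theta=(1-c(t))/2$ of $T_{1/t}$ and the set $K(\theta)$ of points whose orbit under doubling avoids $(\theta,1-\theta)$; see \cite{tiozzo}. The two forms are equivalent, since $F(1-2\theta)\subset K(\theta)$ and every non-zero point of $K(\theta)$ is eventually mapped into $F(1-2\theta)$.

\begin{theorem}[Brucks, Misiurewicz \cite{bm}, Dobbs, Mihalache {\cite[Lemma 2.1]{dm}}]\label{thm:trans}
For each $\lambda_*>1$ there are $C$ and $N$ such that
$C^{-1}\lambda^n\leq|\frac{d}{d\lambda}T^n_\lambda(0)|\leq C\lambda^n$
whenever $\lambda_*\leq\lambda\leq2$, $n\geq N$ and $T_\lambda^j(0)\neq0$ for $0<j<n$.
\end{theorem}

The records of Section \ref{sec:records} are the cutting and co-cutting times of the theory of Hofbauer towers \cite{hk,bruin}. Lemmas \ref{lem:shadow} and \ref{lem:walk} are metric versions of standard facts from that theory, and we prove them in the form we need. Fibonacci combinatorics goes back to Hofbauer and Keller \cite{hk}; see also \cite{lm}, and \cite{oy} for recurrence rates of Fibonacci-like tent maps. The lengths of parameter cylinders for $\beta$-expansions are studied in \cite{lpww,zwl}.

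\subsection{Dimension}

For Hausdorff and packing dimension and for the mass distribution principle we refer to \cite{falconer}. We also use Furstenberg's theorem \cite{furstenberg} that a closed subset of $\mathbb{S}$ invariant under doubling has equal Hausdorff and box dimension. Thus, if $\Lambda>2^{\phi(c)}$, only $O(\Lambda^k)$ words of length $k$ occur in the binary expansions of points of $F(c)$.

\section{Fundamental Properties}

By Theorem \ref{thm:knead} the map $t\mapsto c(t)$ is strictly increasing, and it is continuous at non-periodic parameters. As $\phi$ is continuous and monotone, $\Bif$ consists of the points $c(t)$ with $t$ non-periodic, together with the countably many one-sided limits $c(t\pm)$ with $t$ periodic. Every $c\in\Bif$ satisfies $\|2^nc\|\geq c$ for all $n$. In particular both signs occur infinitely often when $t$ is not periodic.

Fix $t_1<1$. By Theorem \ref{thm:trans} there are $C$ and $N$ such that, on the part of any cylinder of order $n$ lying below $t_1$,
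\begin{equation}\label{eq:trans}
|U_k'|\leq C\quad(k\leq n),\qquad |U_k'|\geq C^{-1}\quad(N\leq k\leq n).
\end{equation}
We have $|U_{k+1}'-U_k'|\leq(k+1)t_1^k$. So after enlarging $N$ we may assume that the $U_k'$ with $N\leq k\leq n$ all have the same sign on the cylinder, and also that $t_1^N<\frac12$. Each $|u_n|$ is continuous, hence $C$-Lipschitz below $t_1$.

Call a compact interval $V\subset(\frac12,t_1)$ \emph{regular} if it contains no parameter of period at most $N$. For a suitable $t_1$, every non-periodic parameter is interior to a regular interval.

\begin{lemma}\label{lem:cyl}
Let $V$ be regular, let $n$ be large and let $J$ be a cylinder of order $n$ meeting $V$. Then $J$ has an endpoint $t_+$ such that for all $t\in J$
\[
|J|\asymp W_n\lesssim t^n,\qquad |t-t_+|\asymp A_n,
\]
with constants depending only on $V$. If $t_0$ is periodic, then the two cylinders of order $n$ adjacent to $t_0$ have length $\asymp t_0^n$ for large $n$.
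\end{lemma}

\begin{proof}
From (\ref{eq:trans}) and $|u_n|\leq t^n$ we get $|J|\lesssim t_1^n$. Hence $t^n$ varies by a bounded factor on $J$, and the same argument then gives $|J|\lesssim t^n$.

For large $n$ each endpoint of $J$ is a zero of some $U_k$ with $N<k\leq n$. These polynomials are monotone in the same direction. So at one endpoint $t_+$ a polynomial with $a_k=1$ vanishes, and at the other endpoint $t_-$ one with $a_k=-1$ vanishes. This gives $A_n\leq C|t-t_+|$. In particular $A_n=u_p$ for some $p>N$ when $n$ is large. Since $U_p$ stays positive up to $t_+$, we also have $|t-t_+|\leq CA_n$. In the same way $|t-t_-|\asymp B_n$.

Let $J$ be adjacent to a periodic $t_0$. The upper bound follows as before. The other endpoint of $J$ is a zero of some $U_k$ with $N<k\leq n$, so $U_k(t_0)\neq0$ by monotonicity. As $|u_k(t_0)|/t_0^k$ takes finitely many values, $|J|\gtrsim|U_k(t_0)|\gtrsim t_0^n$.
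\end{proof}

In particular, the periodic parameters are dense. For non-periodic $t$ put
\[
\lk(t)=\liminf_{n\to\infty}\frac{\log W_n}{n\log t},\qquad
\uk(t)=\limsup_{n\to\infty}\frac{\log W_n}{n\log t}.
\]

\begin{lemma}\label{lem:osc}
If $t$ is not periodic and $c=c(t)$, then for large $n$
\[
\omega(c,c2^{-n})\lesssim W_n\lesssim\omega(c,2^{-n}).
\]
Hence $\la(c)=\lk(t)\phi(c)$ and $\ua(c)=\uk(t)\phi(c)$. If $t$ is periodic and $c=c(t\pm)$, then $\omega(c,h)\asymp h^{\phi(c)}$ for small $h$.
\end{lemma}

\begin{proof}
Let $Z$ be the dyadic interval of length $2^{-n}$ containing $c$. Since $\|2^nc\|\geq c$, it contains the ball of radius $c2^{-n}$ about $c$. Let $J$ be the cylinder of order $n$ containing $t$, or adjacent to $t$ on the appropriate side.

For $n\geq2N$ the word $a_1\ldots a_n$ changes across each endpoint of $J$. Indeed, the period of the endpoint has a multiple $k$ with $N\leq k\leq n$, and $U_k$ has a simple zero there. By monotonicity, a non-periodic $t'$ therefore satisfies $c(t')\in Z$ exactly when $t'\in J$. By Theorem \ref{thm:knead} the decrease of $\phi$ across $Z$ is the length of $\log_2J$, which is $\asymp|J|$. Now use Lemma \ref{lem:cyl} and $t^n=2^{-n\phi(c)}$.
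\end{proof}

\section{Records}\label{sec:records}

In this section $t$ is not periodic.

\begin{definition}
An index $n$ is a record if $|u_n|<|u_k|$ for all $k<n$ with $a_k=a_n$. The records of sign $1$ are the cutting times, and $\Cut$ is the set of them. For $r\in\Cut$ we write $r^+$ and $r^-$ for the next and the previous element of $\Cut$.
\end{definition}

\begin{lemma}\label{lem:shadow}
For $k\geq1$ let $m(k)$ be the least $j\geq1$ with $0<t^ku_j\leq|u_k|$. Then $m(k)\in\Cut$ and
\begin{equation}\label{eq:shadow}
u_{k+j}=u_k-a_kt^ku_j\qquad(1\leq j\leq m(k)).
\end{equation}
Moreover $a_{k+j}=-a_ka_j$ for $1\leq j<m(k)$, and $a_{k+m(k)}=a_k$. If $k$ is a record, the next record of the same sign is $k+m(k)$.
\end{lemma}

\begin{proof}
That $m(k)\in\Cut$ is clear from its definition, and (\ref{eq:shadow}) holds for $j=1$. Suppose it holds for some $j<m(k)$. Then $a_ku_{k+j}=|u_k|-t^ku_j$. This exceeds $|u_k|$ if $u_j<0$, and it is negative if $u_j>0$. So $a_{k+j}=-a_ka_j$, which gives (\ref{eq:shadow}) for $j+1$. For $j=m(k)$ the same expression lies in $(0,|u_k|)$.
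\end{proof}

For $r\in\Cut$ we obtain
\begin{equation}\label{eq:split}
r^+=r+m(r),\qquad m(r)\leq r,\qquad u_r=u_{r^+}+t^ru_{m(r)}.
\end{equation}
Since $m(k)$ is the first $j$ with $a_{k+j}=a_ka_j$, the word $a_1\ldots a_n$ determines the records up to $n$. Conversely, $\Cut\cap[1,n]$ determines that word. The proof of the lemma also applies to a periodic parameter up to its period. So the records up to $n$ are constant on a cylinder of order $n$.

Let $n$ be a record that is preceded by a record of the opposite sign. The last such record $b$ is the \emph{base} of $n$, and $r=n-b$ is the \emph{state} at $n$.

\begin{lemma}\label{lem:walk}
Let $n$ be a record with base $b$ and state $r$. Then $r\in\Cut$, $r<m(b)$, and the next record is $b+r^+=n+m(r)$. Either that record has base $b$ and state $r^+$, or it has base $n$ and state $m(r)$. Furthermore
\begin{equation}\label{eq:W}
W_k=|u_n|+|u_b|=t^bu_r\qquad(n\leq k<n+m(r)).
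\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:shadow} with $k=b$. We have $r<m(b)$ by the choice of $b$. For $j<m(b)$, the index $b+j$ has sign $-a_b$ exactly when $u_j>0$, and then $|u_{b+j}|=t^bu_j-|u_b|$. Hence $r\in\Cut$, and $r^+\leq m(b)$ because $m(b)\in\Cut$. The next record is $b+r^+$. It has the sign of $n$ if $r^+<m(b)$, and the sign of $b$ if $r^+=m(b)$.
\end{proof}

So a cutting time $p$ with state $s$ is of one of two kinds.
\begin{itemize}
\item It is a \emph{copy} if the next record is $p^+$. Then $m(p)=m(s)$, and the state at $p^+$ is $s^+$.
\item Otherwise it is a \emph{pivot}, and $m(p)>m(s)$. The records between $p$ and $p^+$ have base $p$, and their states run through $\Cut$ from $m(s)$ to $m(p)^-$. The state at $p^+$ is $m(m(p)^-)$.
\end{itemize}

We call $x\in\Cut$ \emph{doubling} if $m(x)=x$ and $t^x<\frac12$. Suppose that $x$ is doubling and that $x,2x,\ldots,ix$ are consecutive cutting times. By (\ref{eq:split}),
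\[
u_{ix}=u_x(1-t^x-\cdots-t^{(i-1)x})>t^{ix}u_x,
\]
so $m(ix)\leq x$. The bracket is bounded away from zero while $u_n\to0$. Hence there is a first $k\geq2$ with $m(kx)<x$.

\begin{definition}
The set $\{x,2x,\ldots,kx\}$ is the cascade of $x$, and its elements other than $kx$ are inner. For $r\in\Cut$ let $\hat r$ be the last element of the cascade containing $r$, or $\hat r=r$ if there is no such cascade. Put
\[
g(r)=\hat r^{\,+},\qquad \ell(r)=g(m(\hat r)),
\]
and define $d(r)\geq0$ by $u_r=t^{r+d(r)}$. A cutting time $X$ is free if $X^-$ is not inner.
\end{definition}

Only the first element of a cascade is doubling, so different cascades are disjoint. Doubling times, cutting times in no cascade, and values of $g$ are free. If $X$ is free, then $r<X$ implies $g(r)\leq X$. Also, for an inner $s\geq X$ the number $m(s)$ is then a doubling time with $m(s)\geq X$.

\begin{lemma}\label{lem:depth}
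For $r\in\Cut$ the following hold.
\begin{enumerate}
\item If $t^r<\frac12$, then $m(\hat r)<r$ and $\ell(r)\leq r$.
\item $d(r)\leq g(r)-r+d(m(\hat r))$, and $d(r)\leq g(r)+C$ with $C$ independent of $r$.
\item If $r$ is the state at a record $n$ with base $b$, then $g(r)\leq n$. If $b\in\Cut$, then $g(r)\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(1.)} If $r$ is in no cascade, then $r$ is free and $m(r)<r$. If $r$ is in the cascade of $x$, then $x$ is free and $m(\hat r)<x\leq r$. Both cases give the claim.

\textit{(2.)} By (\ref{eq:split}), $u_r\geq u_{\hat r}>t^{\hat r}u_{m(\hat r)}$, which is the first inequality. With (1.) it gives $d(r)-g(r)\leq d(m(\hat r))-g(m(\hat r))$ whenever $t^r<\frac12$. Induction reduces the second inequality to the finitely many $r$ with $t^r\geq\frac12$.

\textit{(3.)} Suppose $b\in\Cut$. Then $b\geq m(b)>r$. All $p\in\Cut\cap[r,\hat r]$ have $m(p)\leq r$, so $b>\hat r$. Suppose instead that $n\in\Cut$. If $n\leq\hat r$, then $r$ and $n$ lie in one cascade. So does their difference $b$, which is impossible as $a_b=-1$.
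\end{proof}

\begin{proposition}\label{prop:liouville}
For every non-periodic $t$ we have $W_k\gtrsim t^{2k}$.
\end{proposition}

\begin{proof}
Let $n$ be the last record up to $k$, and let $r$ be its state. By (\ref{eq:W}), $W_k=t^{n+d(r)}$. By Lemma \ref{lem:depth}, $d(r)\leq n+C$.
\end{proof}

\section{Fibonacci Parameters}

\begin{definition}
A non-periodic $t$ is a Fibonacci parameter if $p^+=p+p^-$ for all large $p\in\Cut$. We then call $c(t)$ a Fibonacci point.
\end{definition}

There are only countably many such parameters, since $\Cut$ determines $t$.

\begin{proposition}\label{prop:fibvalue}
If $t$ is a Fibonacci parameter, then $\lk(t)=\frac{1+\sqrt5}{3}$.
\end{proposition}

\begin{proof}
Let $S_1<S_2<\cdots$ be the cutting times, so that $S_{i+1}/S_i\to\gamma=\frac{1+\sqrt5}{2}$. For large $i$, (\ref{eq:split}) gives
\[
u_{S_i}=\sum_{k\geq i}t^{S_k}u_{S_{k-1}}\lesssim t^{S_i}u_{S_{i-1}}.
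\]
Hence $S_i+d(S_i)\geq\sum_{k\leq i}S_k-O(i)=S_{i+2}-O(i)$. Together with Lemma \ref{lem:depth} this shows that $d(S_i)=S_{i+1}+O(i)$. So if a record has state $S_i$ and the next record is $n'$, then $W_k=t^{n'+S_i+O(i)}$ until $k$ reaches $n'$.

A large $S_k$ is a pivot, because no $s<S_k$ has $m(s)=S_{k-1}$. Therefore the state at $S_k$ is $S_{k-4}$, with $n'=S_k+S_{k-5}$. After it come the states $S_i$ for $k-5\leq i\leq k-2$, with $n'=S_k+S_{i+1}$. The ratio $S_i/n'$ is asymptotically smallest for $i=k-5$, so
\[
\lk(t)=1+\lim_{k\to\infty}\frac{S_{k-5}}{S_k+S_{k-4}}=1+\frac1{\gamma^5+\gamma}=\frac{1+\sqrt5}{3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fibdense}
The Fibonacci parameters are dense in $(\frac12,1)$.
\end{proposition}

\begin{proof}
In a given open interval choose a parameter $t_0$ of large period $p$. Let $J$ be the cylinder of order $p$ adjacent to $t_0$ on which $u_p>0$, and let $t'$ be its other endpoint. On $J$ the index $p$ is a cutting time, say with base $q$ and state $s\leq p^-$. On the closure of $J$ we have
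\[
U_p-U_q=t^qU_s,\qquad U_s\geq U_{p^-}\geq U_p.
\]
By monotonicity $U_p(t')>0$. So the polynomial which vanishes at $t'$ is one of negative sign, and hence $U_q(t')=0$. It follows that $U_p-t^pU_{p^-}$ is positive at $t'$. It is negative at $t_0$. Let $t_0^*$ be its zero in $J$ nearest to $t'$.

By Lemma \ref{lem:shadow}, $t_0^*$ has period $p+p^-$. On the cylinder of that order which is adjacent to $t_0^*$ on the side of $t'$, we have $m(p)=p^-$ and $u_{p+p^-}>0$. We may therefore repeat the construction. This gives nested cylinders whose closures shrink to a point $t_\infty$. If $t_\infty$ lies in all of them, it is a Fibonacci parameter.

Otherwise $t_\infty$ is periodic, and from some step on it is the endpoint $t'$. At $t_\infty$ the numbers $U_p/t^p$, for the successive orders $p$, are then positive and take finitely many values. But $m(p)=p^-$ implies $U_p/t^p\leq U_{p^{--}}$, and the right side tends to zero. This is a contradiction.
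\end{proof}

The rest of the section proves the converse.

\begin{proposition}\label{prop:rigid}
If $t$ is not periodic and $\lk(t)>\frac{55}{51}$, then $t$ is a Fibonacci parameter.
\end{proposition}

Put $K=\frac{51}{4}$ and assume that $\lk(t)>1+1/K$. Consider a record $n$ with base $b$ and state $r$, and let $n'=b+r^+$ be the next record. By (\ref{eq:split}), (\ref{eq:W}) and Lemma \ref{lem:depth},
\[
W_{n'-1}\geq t^{n'+d(m(r))}\gtrsim t^{n'+g(m(r))}.
\]
Hence $b+r^+<Kg(m(r))$ at all large records. In particular the states tend to infinity.

A state can increase only by passing from $r$ to $r^+$. So every large $r\in\Cut$ is the state for a last time, the next state is $r^+$, and all later states exceed $r$. Put $E(r)=b+r^+$, where $b$ is the base at that last time. Bases never decrease, so
\begin{equation}\label{eq:exit}
b+r^+\leq E(r)<Kg(m(r))\quad\textnormal{if a state $\leq r$ occurs with base $b$.}
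\end{equation}
Taking $r=\hat z$ we get
\begin{equation}\label{eq:state}
b+g(z)<K\ell(z)\leq Kz\quad\textnormal{if the state $z$ occurs with base $b$.}
\end{equation}
Also $m(r)\to\infty$ as $r\to\infty$ in $\Cut$. From now on all cutting times are taken to be large. This property survives any bounded number of applications of $m$.

For a free $X$, let $w$ be the last cutting time with $m(w)<X$, and put
\[
\beta=m(w),\qquad G=\Psi(X)=w^+ .
\]
Then $w\geq\hat X$ and $g(\beta)\leq X$, and
\begin{equation}\label{eq:incr}
m(r)\geq X\quad\textnormal{for all cutting times }r\geq G.
\end{equation}
Moreover $G$ is free, since an inner $w$ would have $m(\hat w)<m(w)$.

\begin{lemma}\label{lem:four}
There is a pivot $p$ with $E(w)=p+G<Kg(\beta)\leq KX$. Moreover $\Psi(X)<4X$, and for all large $r\in\Cut$
\begin{equation}\label{eq:four}
r^+<4g(m(r)),\qquad g(r)\leq4r.
\end{equation}
\end{lemma}

\begin{proof}
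If the last record with state $w$ were a cutting time $n$, it would be a copy. Then $n>w$ and $m(n)=m(w)<X$, contrary to the choice of $w$. So its base is a pivot $p$, and the first claim follows from (\ref{eq:exit}).

Put $r=m(p)^-$. The state $m(r)$ at $p^+$ is at least $G$, so $p\geq r^+=r+m(r)\geq2G$. If $p>r^+$, then $p\geq2G+X$ by (\ref{eq:incr}). If $p=r^+$, then $p$ is doubling and therefore $r$ is not. So $r\geq m(r)^+\geq G+X$, and again $p\geq2G+X$. Thus $3G+X<KX$, which gives $G<4X$.

For any large $r\in\Cut$ we have $r^+\leq\Psi(g(m(r)))$. If $r$ is in the cascade of $x$, then $g(r)\leq\Psi(x)$, and if it is in no cascade, then $g(r)\leq2r$. This proves (\ref{eq:four}).
\end{proof}

\begin{lemma}\label{lem:copy}
The state at a large copy is inner. In particular, a large $n\in\Cut$ is a pivot unless $m(n)$ is doubling.
\end{lemma}

\begin{proof}
Suppose not. In a maximal string of consecutive records of sign $1$, let $n$ be the first copy whose state $s$ is not inner. The string starts at $p_0^+$ for a pivot $p_0$, with state $s_0=m(r_0)$, where $r_0=m(p_0)^-$. So
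\[
n\geq p_0^+\geq2m(p_0)=2(r_0+s_0)\geq4s_0.
\]
The states of the string before $s$ are inner, whence $\hat s_0=s$. Therefore $g(m(n))=g(m(s))=\ell(s_0)\leq s_0$, which contradicts (\ref{eq:four}).
\end{proof}

\begin{lemma}\label{lem:alt}
Let $X$, $G$ and $p$ be as in Lemma \ref{lem:four}, and let $y$ be the first doubling time with $y\geq G$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some $r\in\Cut$ satisfies $3G+2X\leq r^+<p$. In this case $E(w)\geq4G+3X$.
\item[(ii)] The time $y$ exists and $g(y)\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (ii) fails, so that $p\leq\hat y$. We put $y=\hat y=\infty$ if $y$ does not exist. No cutting time in $[G,y)$ is inner, as $G$ is free.

We first find a pivot $p'\geq p$ with $m(p')<p$ and $m(p')\leq y$. If $p$ is not doubling, take $p'=p$. Otherwise $p=y$, and we take $p'=\hat y$. The state at $\hat y$ is at least $G$. If $\hat y$ were a copy, Lemma \ref{lem:copy} would make $m(\hat y)$ a doubling time in $[G,y)$. So $\hat y$ is a pivot.

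Let $r=m(p')^-$ and $s=m(r)$. Then $s$ is the state at $(p')^+$, so $G\leq s\leq r<y$. By Lemma \ref{lem:copy} the next state is $m(s)$, so $m(s)\geq G$. Neither $s$ nor $r$ is doubling. Hence (\ref{eq:incr}) gives
\[
s\geq m(s)^+\geq G+X,\qquad r\geq s^+\geq2G+X,\qquad r^+=r+s\geq3G+2X.
\]
Finally $r^+=m(p')<p$, and so $p\geq r^++m(r^+)\geq3G+3X$.
\end{proof}

\begin{lemma}\label{lem:nodoubling}
There are only finitely many doubling times.
\end{lemma}

\begin{proof}
Let $x$ be a large doubling time and use the notation above with $X=x$. Then
\[
G\geq2x+\beta,\qquad g(\beta)\leq\min(x,4\beta),\qquad E(w)<Kg(\beta)<13x.
\]

\textit{Step 1: alternative (i) is impossible.} Suppose it holds. If $m(r^+)\geq G$, then
\[
E(w)\geq G+r^++m(r^+)\geq5G+2x\geq12x+5\beta>13g(\beta).
\]
If $m(r^+)<G$, then $3G+3x\leq r^{++}\leq\Psi(G)<4G$. So $G>3x$ and $E(w)\geq4G+3x>15x$. Both cases are contradictory. Thus (ii) holds, and by (\ref{eq:incr})
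\begin{equation}\label{eq:Ey}
E(w)\geq G+g(y)\geq G+2y+x.
\end{equation}

\textit{Step 2: $y\neq G$.} Suppose that $G$ is doubling. It is a pivot, since its state is smaller than $G=m(G)$. The state at $2G$ is then $m(w)=\beta$. As $m(2G)\geq x>m(\beta)$, the time $2G$ is also a pivot, and the state $z=m(\beta)$ occurs with base $2G$. By (\ref{eq:state}),
\begin{equation}\label{eq:step2}
4x+2\beta+g(z)<\tfrac{51}{4}\ell(z).
\end{equation}
Note that $z\geq\ell(z)$, and that $m(\hat z)\geq\frac14\ell(z)$ by (\ref{eq:four}).

If $\beta$ is not inner, then $\beta\geq\ell(\beta)=g(z)\geq\frac54\ell(z)$ and $x\geq\beta+z$. The left side of (\ref{eq:step2}) is then at least $7g(z)+4z\geq\frac{51}{4}\ell(z)$. If $\beta$ is inner, then it lies in the cascade of $z$, and $x\geq g(\beta)=g(z)\geq\frac94\ell(z)$. The left side is then at least $5g(z)+2z\geq\frac{53}{4}\ell(z)$. Both cases contradict (\ref{eq:step2}).

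\textit{Step 3: consequences for every large doubling time.} Now $y\geq G+x$, and (\ref{eq:Ey}) gives
\begin{equation}\label{eq:star}
9x+3\beta\leq3G+3x<Kg(\beta).
\end{equation}
In particular $G<\frac{13}{4}x$. If $w\geq3x$, then $3G+3x\geq12x+3\beta\geq Kg(\beta)$, which is false. So the cascade of $x$ is $\{x,2x\}$ and $g(x)<3x$. As $x$ was arbitrary, $g(r)\leq3r$ for all large $r\in\Cut$.

\textit{Step 4: the contradiction.} Let $w_1$, $\beta_1$, $G_1$ be the quantities $w$, $\beta$, $G$ for the doubling time $y$. Then $\beta_1<y$, and (\ref{eq:star}) applied to $y$ gives $9y+3\beta_1<Kg(\beta_1)$. We have $y\geq G+x>\frac{17}{13}G$. If $\beta_1<G$, then $g(\beta_1)\leq G$, and therefore
\[
9y+3\beta_1>\bigl(\tfrac{153}{13}+1\bigr)g(\beta_1)>Kg(\beta_1).
\]
So $G\leq\beta_1<y$. Then $\beta_1$ is not doubling, $w_1$ is a pivot by Lemma \ref{lem:copy}, and the state at $G_1$ is $s=m(\beta_1^-)$. Since $m(G_1)\geq y>m(s)$, the state $z=m(s)$ occurs with base $G_1$. By (\ref{eq:incr}),
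\[
y\geq\beta_1+x,\qquad G_1\geq2y+\beta_1\geq3\beta_1+2x.
\]
There are three cases.
\begin{itemize}
\item If $\beta_1=G$, then $s=\beta$ and $2z\leq\beta+z\leq x$. So $G_1\geq8x\geq16z$, contrary to (\ref{eq:state}).
\item If $\beta_1>G$ and $z\leq w$, then $\beta_1\geq G+x$, and (\ref{eq:exit}) gives $E(w)\geq G_1+G\geq4G+5x>13x$.
\item If $z\geq G$, then $\beta_1=\beta_1^-+s\geq2s\geq2G$, and (\ref{eq:Ey}) gives $E(w)\geq5G+3x>13x$.
\end{itemize}
The last two cases contradict $E(w)<13x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By Lemmas \ref{lem:copy} and \ref{lem:nodoubling}, every large $r\in\Cut$ is a free pivot with $g(r)=r^+$ and $m(r)\leq r^-$. Alternative (i) of Lemma \ref{lem:alt} now always holds, so $\Psi(X)<\frac52X$. Hence
\begin{equation}\label{eq:fivehalves}
r^+<\tfrac52\,m(r)^+\leq5m(r).
\end{equation}
This gives $r<\frac45r^+$ for all large $r$, and therefore $r^+\leq r+r^-<\frac95r$.

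Suppose that $M=m(p)<p^-$ for some large $p\in\Cut$, so that $p\geq M^{++}$. Put $s=m(M^-)$, $z=m(s)$ and $\zeta=m(z)$. The state $z$ occurs with base $p^+$, so $p^++z^+<K\zeta^+$ by (\ref{eq:state}).

On the other hand $s\geq z^+$ and $M^-\geq s+z$, so $M\geq2z^++z\geq\frac52z^+$. By (\ref{eq:fivehalves}), every cutting time $r\geq M$ has $m(r)^+>z^+$, that is, $m(r)\geq z^+$. Thus $p\geq M+2z^+$. Using $z\geq\zeta^+$ and $\zeta>\frac59\zeta^+$ we find
\[
p^++z^+\geq2M+3z^+\geq7z^++2z=9z+7\zeta>\bigl(9+\tfrac{35}{9}\bigr)\zeta^+>K\zeta^+.
\]
This contradiction shows that $m(p)=p^-$ for all large $p\in\Cut$.
\end{proof}

\section{The Set $\Ek_\kappa$}

Let $\Ek_\kappa$ be the set of non-periodic $t$ with $\uk(t)\geq\kappa$, and let
\[
f(\kappa)=\frac{1+\kappa-\sqrt{(\kappa-1)(5\kappa-1)}}{2\kappa}\qquad(1\leq\kappa\leq2).
\]
The number $f=f(\kappa)$ solves $(1-f\kappa)(1-f)=\kappa-1$, or equivalently $\kappa=(2-f)/(1+f-f^2)$. It decreases strictly and continuously from $1$ to $0$. For $1<\kappa<2$ put
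\[
v=\kappa-1,\qquad\eta=1-f\kappa,\qquad\xi=f\eta.
\]
Then $\eta=\xi+v$ and $0<\xi<\eta<1-\xi<\kappa<1/f$.

We begin with two counting lemmas. Fix $\varepsilon>0$ and a non-periodic parameter, and let $V$ be a sufficiently small regular interval about it. Let $\Lambda>\max_V1/t$. The words counted are those which arise from non-periodic $t\in V$. All these $c(t)$ lie in one set $F(c_0)$ with $2^{\phi(c_0)}<\Lambda$, so any $k$ consecutive signs can be chosen in $O(\Lambda^k)$ ways.

\begin{lemma}\label{lem:thin}
If $a_1\ldots a_k$ is given and $A_k\leq t^{k+D}$, then there are $O(2^{\varepsilon D})$ possibilities for the next $D$ signs.
\end{lemma}

\begin{proof}
Fix a large $L$, and take $V$ so small that $|u_1|,\ldots,|u_L|$ are bounded below on it. A cutting time $p>k$ satisfies $t^pu_{m(p)}<u_p\leq t^{k+D}$. So $m(p)\leq L$ implies $p\geq k+D-C$, with $C$ depending only on $V$ and $L$. Apart from the last $C$ positions, the cutting times in $(k,k+D]$ are thus more than $L$ apart. If $L$ is large there are $O(2^{\varepsilon D})$ such sets, and the cutting times determine the signs.
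\end{proof}

\begin{lemma}\label{lem:count}
Let $r<b$ and $n=b+r$. There are at most $e^{O(\log^2n)}\Lambda^{n-r-D}$ words $a_1\ldots a_n$ arising from parameters for which $n$ is a record with state $r$ and $d(r)\geq D$.
\end{lemma}

\begin{proof}
Call an interval of positions \emph{forced} if its signs are determined by the earlier signs together with a bounded number of integers not exceeding $n$. We shall find $O(\log n)$ disjoint forced intervals in $[1,n]$ of total length at least $r+d(r)-O(1)$. This suffices, as the remaining positions form $O(\log n)$ blocks.

The interval $(b,n]$ is forced by Lemma \ref{lem:shadow} and has length $r$. For any $s\in\Cut$, an initial part of $(s,g(s)]$ is forced, because the cutting times in $[s,\hat s]$ form an arithmetic progression.

If $g(r)\leq b$, put $r_0=r$. Otherwise $a_b=-1$ by Lemma \ref{lem:depth}. Let $p$ and $r_0$ then be the base and the state of $b$, so that $r\leq p\leq\hat r$. By (\ref{eq:W}) we have $u_r\geq u_p=t^pu_{r_0}-|u_b|$ and $|u_b|<u_r$. Hence
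\[
d(r)\leq b-r+d(r_0)+O(1),
\]
and the interval $(r,b]$ is forced. Now $r_0<m(p)$, and $m(p)$ is at most the first element of the cascade containing $r$, or at most $r$ if there is none. That element is free, so $g(r_0)\leq r$.

In both cases define $r_{i+1}=m(\hat r_i)$ as long as $t^{r_i}<\frac12$. By Lemma \ref{lem:depth} the forced intervals $(r_i,g(r_i)]$ are disjoint, and $d(r_i)\leq g(r_i)-r_i+d(r_{i+1})$. The last $d(r_i)$ is bounded because $V$ is regular. So these intervals have total length at least $d(r_0)-O(1)$. There are $O(\log n)$ of them, since $r_i\geq g(r_{i+1})\geq r_{i+1}+r_{i+2}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $1<\kappa\leq2$ and let $I$ be an open interval. Then
\[
\dim_H\bigl(c(\Ek_\kappa)\cap I\bigr)\leq f(\kappa)\sup_I\phi.
\]
\end{proposition}

\begin{proof}
Fix $1<\kappa'<\kappa$, and let $f,v,\eta,\xi$ be the numbers belonging to $\kappa'$. Let $t\in\Ek_\kappa\cap V$. By (\ref{eq:W}), infinitely many records $n$ have a state $r$ with $d(r)\geq vn$.

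We may assume that $r$ is smaller than the base $b$. Indeed, if $b\in\Cut$, then $r<m(b)\leq b$. If $b\notin\Cut$ and $r>b$, then $r$ is itself a record with base $b$ and state $r'=r-b$. From $u_r=t^bu_{r'}-|u_b|$ and $|u_b|<u_r$ we get $d(r')\geq d(r)-O(1)\geq vr$ when $b$ is large. So $n$ may be replaced by the earlier record $r$, and we repeat. The base does not change in this process, so infinitely many records remain.

Fix $n$ and $r$, and put $D=\lfloor vn\rfloor$.
\begin{itemize}
\item If $r\leq\xi n$, put $k=r+D$. As $A_r\leq t^{r+D}$, Lemma \ref{lem:thin} leaves $O(\Lambda^r2^{\varepsilon D})$ words of length $k$. Here $r\leq f\cdot(r+vn)$.
\item If $r>\xi n$, put $k=n+D$. As $A_n\leq W_n\leq t^{n+D}$, Lemmas \ref{lem:thin} and \ref{lem:count} leave $e^{O(\log^2n)}\Lambda^{n-r-D}2^{\varepsilon D}$ words of length $k$. Here $n-r-vn\leq(1-\eta)n=f\cdot(n+vn)$.
\end{itemize}
In both cases $k\asymp n$, and $c(t)$ lies in one of $e^{O(\log^2n)}(\Lambda^f2^\varepsilon)^k$ dyadic intervals of length $2^{-k}$. Summing over $r<n$ and over large $n$ gives
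\[
\dim_Hc(\Ek_\kappa\cap V)\leq f\log_2\Lambda+\varepsilon.
\]
The parameters with $c(t)\in I$ are covered by countably many such $V$, with $\log_2\Lambda\leq\sup_I\phi+\varepsilon$. Let $\varepsilon\to0$ and $\kappa'\to\kappa$.
\end{proof}

The lower bound rests on the next lemma.

\begin{lemma}\label{lem:block}
Let $V$ be regular and $1<\kappa<2$. There are $C_1,\varepsilon_1>0$ such that the following holds for all small $\rho$. Every interval $I\subset V$ of length $C_1\rho^\xi$ contains an interval $I'$ of length $\varepsilon_1\rho^\eta$ with this property: every $I''\subset I'$ of length $C_1\rho^{1-\xi}$ contains an interval $I'''$ of length $\varepsilon_1\rho^\kappa$ on which
\[
W_n\lesssim t^{\kappa n}\quad\textnormal{for some }n\gtrsim\log(1/\rho)
\]
at all non-periodic parameters.
\end{lemma}

\begin{proof}
Choose integers $R$ and $Q$ with $t^R\asymp\rho^\xi$ and $t^Q\asymp\rho^{1-\xi}$ on $I$. If $C_1$ is large, the cylinders of order $R$ which meet the middle third of $I$ lie in $I$. If all of them have length at most $\rho^\eta$, then on the middle third
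\[
W_R\lesssim\rho^\eta\asymp t^{R/f}\leq t^{\kappa R},
\]
and any choice of $I'$ and $I'''$ there will do.

Otherwise one of them is longer than $\rho^\eta$. Take $I'$ inside it, at distance between $\rho^\eta/2$ and $\rho^\eta$ from its endpoint $t_+$. By Lemma \ref{lem:cyl}, the last cutting time $r\leq R$ satisfies $u_r\asymp\rho^\eta$ on $I'$.

The middle third of $I''$ contains an endpoint $t_0$ of a cylinder of order $Q$. Let $b\leq Q$ be its period and let $I'''$ be centred at $t_0$. On $I'''$ we have
\[
|u_b|\lesssim\varepsilon_1\rho^\kappa,\qquad t^bu_r\gtrsim\rho^{1-\xi+\eta}=\rho^\kappa.
\]
For small $\varepsilon_1$ this implies $m(b)>r$. By Lemma \ref{lem:shadow}, $u_b$ and $u_{b+r}$ have opposite signs and differ by $t^bu_r$. With $n=b+R$ we get $W_n\lesssim t^b\rho^\eta$. Finally $\eta=v(1-\xi)+\kappa\xi$, so $\rho^\eta\asymp t^{vQ+\kappa R}\leq t^{vb+\kappa R}$. Hence $W_n\lesssim t^{\kappa n}$.
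\end{proof}

\begin{proposition}\label{prop:lower}
Let $V$ be regular and $1<\kappa<2$. There is a probability measure $\nu$ on $\Ek_\kappa\cap V$ which vanishes on all sets of Hausdorff dimension less than $f(\kappa)$.
\end{proposition}

\begin{proof}
Take a rapidly decreasing sequence $\rho_k$, and start with the interval $V$. At step $k$ put $\rho=\rho_k$. Fill each current interval with as many non-overlapping intervals $I$ of length $C_1\rho^\xi$ as possible. Fill each resulting $I'$ with intervals $I''$ in the same way, and keep the intervals $I'''$ of Lemma \ref{lem:block}. Divide mass equally at each stage, and let $\nu$ be the limit measure.

Let $M_k$ be the ratio of mass to length of the intervals present before step $k$. We choose $\rho_k$ so small that $M_k\leq\log(1/\rho_k)$. An interval of length $\delta$ has measure at most a constant times $M_k$ times
\[
\begin{cases}
\delta&\textnormal{if }\rho^\xi\leq\delta,\\
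\rho^\xi&\textnormal{if }\rho^\eta\leq\delta\leq\rho^\xi,\\
\delta\rho^{\xi-\eta}&\textnormal{if }\rho^{1-\xi}\leq\delta\leq\rho^\eta,\\
\rho^{1-\eta}&\textnormal{if }\rho^\kappa\leq\delta\leq\rho^{1-\xi}.
\end{cases}
\]
As $\xi=f\eta$ and $1-\eta=f\kappa$, the last three expressions are at most $\delta^f$. In the first range, for $\delta\leq\rho_{k-1}^\kappa$, we use $M_k\lesssim M_{k-1}\rho_{k-1}^{\kappa(f-1)}$ and get $M_k\delta\lesssim M_{k-1}\delta^f$.

So every small interval of length $\delta$ has measure $O(\delta^f\log(1/\delta))$. Hence $\nu$ vanishes on sets of dimension less than $f$, and in particular on the periodic parameters. All other points of its support lie in $\Ek_\kappa$.
\end{proof}

\section{Results and Proofs}

\begin{theorem}\label{thm:osc}
For every $c\in\Bif$ there is a constant $C$ such that for all small $h>0$
\[
C^{-1}h^{2\phi(c)}\leq\phi(c-h)-\phi(c+h)\leq Ch^{\phi(c)}.
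\]
Both exponents are optimal. Outside a subset of $\Bif$ of packing dimension zero we have $\limsup_{h\to0}\omega(c,h)/h^{\phi(c)}>0$, and so $\la(c)=\phi(c)$. On a residual subset of $\Bif$ we have $\ua(c)=2\phi(c)$.
\end{theorem}

\begin{proof}
The inequalities follow from Lemmas \ref{lem:cyl} and \ref{lem:osc} and Proposition \ref{prop:liouville}. The upper one is the estimate of Tiozzo \cite{tiozzo}.

Suppose that $\omega(c,h)/h^{\phi(c)}\to0$. By Lemma \ref{lem:osc}, $c=c(t)$ with $t$ non-periodic and $W_n/t^n\to0$. For $p\in\Cut$ we have $u_{m(p)}<u_p/t^p\leq W_p/t^p$. So $m(p)\to\infty$, and $\Cut$ has density zero. The set $\Cut\cap[1,n]$ determines the first $n$ digits of $c$. Therefore the points with $|\Cut\cap[1,n]|\leq\varepsilon n$ for all $n\geq n_0$ form a set whose upper box dimension is at most the binary entropy of $\varepsilon$, for $\varepsilon<\frac12$. Take the union over $n_0$ and let $\varepsilon\to0$.

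For $\kappa<2$ and any $n_0$, the set of non-periodic $t$ with $W_n<t^{\kappa n}$ for some $n\geq n_0$ is relatively open. It is dense by Lemma \ref{lem:block}, applied with a slightly larger $\kappa$. So $\uk(t)=2$ on a residual set. The map $t\mapsto c(t)$ is a homeomorphism from the non-periodic parameters onto a dense subset of $\Bif$ with countable complement, and the last claim follows.
\end{proof}

\begin{theorem}\label{thm:hurwitz}
For every $c\in\Bif$,
\[
\phi(c)\leq\la(c)\leq\frac{1+\sqrt5}{3}\,\phi(c).
\]
Equality holds on the right exactly at the Fibonacci points, which form a countable dense subset of $\Bif$. At every other point of $\Bif$ we have $\la(c)\leq\frac{55}{51}\phi(c)$.
\end{theorem}

\begin{proof}
The left inequality is contained in Theorem \ref{thm:osc}. At the points $c(t\pm)$ with $t$ periodic, $\la(c)=\phi(c)$ by Lemma \ref{lem:osc}. At the other points $\la(c)=\lk(t)\phi(c)$. Apply Propositions \ref{prop:fibvalue}, \ref{prop:fibdense} and \ref{prop:rigid}, and note that $\frac{55}{51}<\frac{1+\sqrt5}{3}$.
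\end{proof}

\begin{corollary}\label{cor:diff}
Let $\delta_0=3/(1+\sqrt5)$.
\begin{enumerate}
\item The function $\phi$ has no finite derivative at any $c\in\Bif$ with $\phi(c)<\delta_0$. It has derivative zero on a dense subset of $\{c\in\Bif:\phi(c)>\delta_0\}$. The points of $\Bif$ where it has a finite derivative form a set of packing dimension zero.
\item The symmetric derivative of $\phi$ is $-\infty$ at every $c\in\Bif$ with $\phi(c)<\frac12$. This fails on a dense subset of $\{c\in\Bif:\phi(c)>\frac12\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A finite derivative implies $\la(c)\geq1>\phi(c)$, and $\la(c)>1$ implies $\phi'(c)=0$. Further, $\omega(c,h)/h\to\infty$ if $\ua(c)<1$, but not if $\ua(c)>1$. Now use Theorems \ref{thm:osc} and \ref{thm:hurwitz}.
\end{proof}

\begin{theorem}\label{thm:spectrum}
Formula (\ref{eq:spectrum}) holds for every $\kappa\in[1,2]$ and every open interval $I\subset(0,c_*)$ meeting $\Bif$. It remains true if the condition $\ua(c)=\kappa\phi(c)$ is replaced by $\ua(c)\geq\kappa\phi(c)$.
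\end{theorem}

\begin{proof}
For $\kappa>1$ the upper bound is Proposition \ref{prop:upper}, in view of Lemma \ref{lem:osc}. For $\kappa=1$ it follows from $c\in F(c)$ for $c\in\Bif$, since then $\Bif\cap I\subset F(\inf I)$.

Let $V$ be regular, and let $\phi_V$ be the minimum of $\log_2(1/t)$ on $V$. For large $n$, the parameters in $V$ whose image lies in a given dyadic interval of length $2^{-n}$ belong to one cylinder of order $n$. By Lemma \ref{lem:cyl} this cylinder has length $O(2^{-n\phi_V})$. Hence
\begin{equation}\label{eq:transfer}
\dim_Hc(Y)\geq\phi_V\dim_HY
\end{equation}
for every set $Y\subset V$ of non-periodic parameters. Applying this on arbitrarily short intervals, together with Proposition \ref{prop:upper}, we get $\dim_H\Ek_{\kappa'}\leq f(\kappa')$ for $1<\kappa'\leq2$.

Let $1<\kappa<2$. Since $f$ is strictly decreasing, the measure of Proposition \ref{prop:lower} vanishes on $\Ek_{\kappa'}$ for every $\kappa'>\kappa$. It is therefore carried by $Y=\{t\in V:\uk(t)=\kappa\}$, and $\dim_HY\geq f(\kappa)$. For $\kappa=1$ the same argument works with Lebesgue measure, and for $\kappa=2$ there is nothing to prove.

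As $I$ meets $\Bif$, the interval $\phi(I)$ is not a single point. So we can choose $V$ with $c(V)\subset I$ and with $\phi_V$ arbitrarily close to $\sup_I\phi$. The lower bound now follows from (\ref{eq:transfer}).
\end{proof}

Two things are left undecided. We do not determine which values in $(1,\frac{55}{51}]$ are taken by $\la/\phi$, and the constant $\frac{55}{51}$ is not claimed to be the second largest value. Corollary \ref{cor:diff} also says nothing at the two threshold levels themselves.

\section{Numerics}

The following values are for illustration only. We have $\frac{1+\sqrt5}{3}\approx1.07869$ and $\delta_0\approx0.92705$. The parameter with cutting times $1,2,3,5,8,\ldots$ has $1/t\approx1.7292$ and $c(t)\approx0.0895$. There $\phi\approx0.790$, while the pointwise H\"older exponent is about $0.852$. At $\kappa=\frac54,\frac32,\frac74$ the factor $f(\kappa)$ is about $0.442$, $0.232$ and $0.097$.

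\end{document}
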